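\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\eps{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\indc{{\bf 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\d{\partial}
\def\grad{\nabla}

\begin{document}
\title[Lorentz Gas with Arbitrary Obstacles]
{On the Lorentz Kinetic Equation\\ for Arbitrary Configurations of Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Lorentz kinetic equation in the Boltzmann-Grad limit for every
configuration of well separated obstacles, in every dimension $D\ge2$, when the
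external force is applied in pulses. If the pulses have period $\tau$, each
limit point of the particle density solves the equation up to an error $O(\tau)$
in $L^1$. This bound is uniform in the configuration and in the strength of the
pulses, however weak. Letting $\tau\to0$ gives the Lorentz equation with any
prescribed bounded Lipschitz force. Neither the obstacles nor the force are
random or generic. The result covers in particular the periodic Lorentz gas,
for which the equation fails in the absence of a force
[Golse, {\it Ann. Fac. Sci. Toulouse Math.} {\bf 17}, 735 (2008)]. The proof
rests on a conditional form of an argument of Davidson, Krickeberg and
Papangelou on stationary line processes.
\end{abstract}

\maketitle

\noindent
\textbf{Key-words:} Lorentz gas; Boltzmann-Grad limit; Molecular chaos; Line processes.

\noindent
\textbf{MSC:} 82C40 (37D50, 60G55)

\section{Introduction}

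In his theory of conduction, Lorentz \cite{Lo} described a cloud of electrons
moving among fixed spherical atoms by the equation
\begin{equation}\label{Lor}
(\d_t+v\cdot\grad_x+F(t,x)\cdot\grad_v)f=n(x)|v|\,\cC f\,.
\end{equation}
Here $f(t,x,v)$ is the density of electrons, $F$ is the force per unit mass,
$n$ is the rescaled density of atoms, and
\begin{equation}\label{Coll}
\cC\phi(v)=\int_{|\om|=1,\,v\cdot\om>0}
\bigl(\phi(v-2(v\cdot\om)\om)-\phi(v)\bigr)\cos(v,\om)\,d\om\,.
\end{equation}
His argument assumes molecular chaos: whatever the history of a particle, the
expected number of atoms immediately ahead of it is given by $n$.

The published proofs of this assumption for classical particles use random
obstacles. For $F=0$, the Poisson case is due to Gallavotti \cite{Ga}, Spohn
\cite{Sp} and Boldrighini-Bunimovich-Sinai \cite{BBS}, and randomly thinned
lattices were treated in \cite{CPR,RW}. When $F\ne0$, memory effects may
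persist even with Poisson obstacles \cite{DR}.

For ordered obstacles and $F=0$, the assumption is false. Golse \cite{Go}
deduced from the estimates on free paths in \cite{BGW,GW} that no linear
Boltzmann equation describes the periodic Lorentz gas. The correct limit, which
has memory, was found by Caglioti-Golse \cite{CG} and Marklof-Str\"ombergsson
\cite{MS1}. There are now related results for unions of lattices \cite{MS2,PS},
polycrystals \cite{MS3}, quasicrystals \cite{MS4} and polyhedral obstacles
\cite{LM}. The most general theory is that of \cite{MS4}. It excludes external
forces, and requires an equidistribution property that has to be verified for
each configuration. General configurations have been treated by Griffin
\cite{Gr} for a quantum model with damping.

It was suggested in \cite{Go} that the failure of (\ref{Lor}) should not
survive the addition of some randomness. We show here that no randomness is
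needed, and that the arrangement of the obstacles plays no role, as soon as the
force acts in pulses. Suppose for instance that all particles receive the same
nonzero impulse, as small as one likes, at the times $\tau,2\tau,\dots$ Then
(\ref{Lor}) holds in the Boltzmann-Grad limit up to an error $O(\tau)$, for
\emph{every} configuration of obstacles whose mutual distances are bounded below
by a fixed fraction of the mean spacing (Theorem \ref{TH-MN}). The obstacles
may even be chosen with full knowledge of the force. As $\tau\to0$, one obtains
(\ref{Lor}) exactly, with an arbitrary bounded Lipschitz force (Corollary
\ref{CR-MN}). The pulses are essential to the proof, and we do not treat a force
that acts continuously on the particles.

The mechanism is as follows. A change of the initial condition of the order of
the obstacle radius is invisible at the macroscopic scale, and is therefore a
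symmetry of the limit. Between two pulses the path is straight. A displacement
parallel to this straight piece, and affine in time, does not change the
obstacles that the piece meets. On every other piece, it acts as a transverse
translation combined with a shear. We prove that, because of these symmetries,
the obstacles met on the other pieces cannot bias the expected number of
obstacles on a given one (Lemma \ref{LM-CH}). The dispersion at each collision
then allows us to apply this to a particle that has already been scattered
(Lemma \ref{LM-PV}).

The second moment argument in Lemma \ref{LM-CH} goes back to Davidson \cite{Da}
and Krickeberg \cite{Kr}, and was applied to conditional intensities by
Papangelou \cite{Pa}. We iterate it along a chain of invariant
$\sigma$-algebras, in the spirit of Furstenberg \cite{Fu}. That different
directions of flight see independent copies of a \emph{lattice} is familiar from
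\cite{MS2,LM}, where it comes from homogeneous dynamics. No such input is
available for a general configuration, and none is used below.

\section{The Lorentz gas in a pulsed field}

Let $D\ge2$. For each $\eps>0$, let $\cP_\eps$ be a subset of $\bR^D$. The
obstacles are the closed balls of radius $r=\eps^{D/(D-1)}$ centered at the
points of $\cP_\eps$, and $\Om_\eps$ is the complement of their union. Thus
$r^{D-1}=\eps^D$ and $r/\eps\to0$. We assume that, for some $c_0>0$,
\begin{gather}
|q-q'|\ge c_0\eps\quad\hbox{for all }q\ne q'\hbox{ in }\cP_\eps\,,\label{Sep}\\
\eps^D\sum_{q\in\cP_\eps}\delta_q\to n(x)\,dx\quad\hbox{vaguely as }\eps\to0\,.
\label{Den}
\end{gather}
Only (\ref{Sep}) is a real restriction, since it implies (\ref{Den}) along a
subsequence, with $n\in L^\infty$. One may take $\cP_\eps=\eps\cP$, where $\cP$
is a lattice, a quasicrystal, or any uniformly discrete set having a density.

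A \emph{pulsed field} of period $\tau\in(0,1]$ is a sequence of maps
$F_j:\bR^D\to\bR^D$, $j\ge1$, each constant on the cells of a cubic grid, such
that $|F_j|\le F_*$ and
\begin{equation}\label{NC}
F_i(x_i)+\dots+F_j(x_j)\ne0\quad\hbox{for all }i\le j\hbox{ and all }
x_i,\dots,x_j\,.
\end{equation}
The simplest example is $F_j\equiv E$, with $E$ a nonzero vector. A particle
moves along straight lines and is specularly reflected by the obstacles. At time
$j\tau$, its velocity jumps from $v$ to $v+\tau F_j(x)$. This defines, almost
everywhere, invertible maps $S^\eps_t$ of $\Om_\eps\times\bR^D$ which preserve
the Lebesgue measure. Given $f^{in}\in L^\infty(\bR^{2D})$ with compact support,
we set
$$
f_\eps(t)=f^{in}\circ(S^\eps_t)^{-1}\quad\hbox{on }\Om_\eps\times\bR^D\,,
$$
and extend $f_\eps(t)$ by $0$ inside the obstacles.

Fix $t_*>0$, and let $M$ be the least integer with $M\tau>t_*$. We work on the
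intervals $I_j=[j\tau,(j+1)\tau]$ with $0\le j<M$. The letter $C$ denotes
constants depending only on $D$, $c_0$, $F_*$, $t_*$, $\|f^{in}\|_{L^\infty}$
and a ball containing the support of $f^{in}$. The symbol $o(1)$ refers to
$\eps\to0$, everything else being fixed.

The \emph{free orbit} $x_X(t)$ of $X\in\bR^{2D}$ is the path starting from $X$
at time $0$, subject to the pulses but ignoring the obstacles. Its velocity on
$I_j$ is denoted by $v_j=v_j(X)$, and $\pi_j$ is the orthogonal projection on
$v_j^\perp$. There is a ball $\cK\subset\bR^{2D}$ of radius at most $C$ such that
every flight before time $M\tau$, of a particle starting near the support of
$f^{in}$, lies on the free orbit of a point of $\cK$. Let $V$ be a bound for the
speeds $|v_j|$ on $\cK$.

We call $X$ \emph{regular} if each $x_X(j\tau)$, $1\le j<M$, is interior to a
cell of the grid of $F_j$, if no $v_j$ vanishes, and if $v_i$ and $v_j$ are
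neither parallel nor orthogonal for $i\ne j$. The set $\cR$ of regular points is
open. It has full measure, because $v_j-v_i$ takes countably many values, all
nonzero by (\ref{NC}). If $X\in\cR$ and $\alpha,\beta\in\bR^D$ are small, then
\begin{equation}\label{Aff}
x_{X+(\alpha,\beta)}(t)=x_X(t)+\alpha+t\beta\,,\qquad0\le t\le M\tau\,.
\end{equation}

We record the obstacles near a free orbit by the point measures
$$
\Xi^\eps_j(X)=\sum\delta_{(t,y)}\,,\quad\hbox{the sum being over }
(t,y)\in I_j\times v_j^\perp\hbox{ with }x_X(t)-ry\in\cP_\eps\,.
$$
Thus $t$ is a time of closest approach and $y$ is an impact parameter. Let $N_j$
be the number of points of $\Xi^\eps_j$ with $|y|<1$, and set
$$
m_j(dt,dy)=n(x_X(t))\,|v_j|\,dt\,dy\quad\hbox{on }I_j\times v_j^\perp\,.
$$

\begin{Lem}\label{LM-MM}
Let $\psi$ and $\psi'$ be continuous with compact support in
$\cR\times I_j\times\bR^D$ and $\cR\times(I_j\times\bR^D)^2$ respectively. Then
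\begin{align*}
\int\sum_{z\in\Xi^\eps_j(X)}\psi(X,z)\,dX&\to\iint\psi(X,z)\,m_j(dz)\,dX\,,\\
\int\sum_{z\ne z'\in\Xi^\eps_j(X)}\psi'(X,z,z')\,dX&\to
\iiint\psi'(X,z,z')\,m_j(dz)\,m_j(dz')\,dX\,.
\end{align*}
Moreover, for small $\eps$, each interval $J\subset I_j$ and each $\eta>0$,
\begin{gather}
\int_\cK\#\{(t,y)\in\Xi^\eps_j:\ t\in J,\ |y|<1\}\,dX\le C|J|\,,\label{M1}\\
\int_\cK\#\{(t,y)\ne(t',y')\in\Xi^\eps_j:\ |y|,|y'|<1,\ |t-t'|\le\eta\}\,dX
\le C\tau\eta\,.\label{M2}
\end{gather}
The same bounds hold, with other constants, for any other cutoff on $y,y'$.
\end{Lem}

\begin{proof}
The free dynamics preserves the measure, so we may replace $X$ with the position
$x$ at time $j\tau$ and the velocity $v=v_j$. For fixed $v$ and $q\in\cP_\eps$,
the relation $x_X(t)=q+ry$ gives $dx=\eps^D|v|\,dt\,dy$. Summing over $q$ and
using (\ref{Sep})-(\ref{Den}) proves both assertions on single points.

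Now fix $q\ne q'$, and write $d=q'-q$ and $v=s\om$ with $|\om|=1$. The
corresponding points satisfy $(t'-t)v=d+r(y'-y)$. Hence $r(y-y')$ is the
projection of $d$ on $\om^\perp$, and $s(t'-t)=d\cdot\om$. Since $y,y'$ are
bounded and $r/|d|\le r/(c_0\eps)\to0$, we have, uniformly in $q,q'$,
$$
d\om=(1+o(1))\Bigl(\frac r{|d|}\Bigr)^{D-1}dy'\,,\quad
ds=\frac{s\,dt'}{|t'-t|}\,,\quad v=\frac{d+o(|d|)}{t'-t}\,.
$$
Therefore
$$
dx\,dv=(1+o(1))\,\eps^{2D}\,|v|^2\,|t-t'|^{-D}\,dt\,dy\,dt'\,dy'\,.
$$
Given $t,t'$ and $q$, at most $C(|t-t'|/\eps)^D$ points $q'\ne q$ contribute, by
(\ref{Sep}). After summation over $q,q'$, the density in $(t,y,t',y')$ is thus
bounded, which gives (\ref{M2}). For $t\ne t'$, by (\ref{Den}), the sum converges
to an integral against $n(q)n(q')|v|^2|t-t'|^{-D}dq\,dq'$. Since
$dq\,dq'=|t-t'|^Ddx\,dv$, the second limit follows by dominated convergence.
\end{proof}

\section{The linear Boltzmann equation}

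Let $P_t$ be the Markov semigroup generated by $v\cdot\grad_x+n|v|\cC$. Its
adjoint $P_t^*$ is a contraction in $L^1$, and solves (\ref{Lor}) with $F=0$.
The solution $f^\tau$ of (\ref{Lor}) with the pulsed force
$\sum_j\tau F_j(x)\delta(t-j\tau)$ is defined by $f^\tau(0)=f^{in}$ and
\begin{equation}\label{ftau}
\begin{aligned}
f^\tau(j\tau+s)&=P_s^*f^\tau(j\tau)\,,\qquad0\le s<\tau\,,\\
f^\tau(j\tau,x,v)&=f^\tau(j\tau-0,x,v-\tau F_j(x))\,.
\end{aligned}
\end{equation}

We shall need the first order expansion of $P_\tau$. Let
$\phi\in C_c(\bR^{2D})$ with $|\phi|\le1$, let $X\in\cK$, and fix $j$. For
$y\in v_j^\perp$ with $|y|<1$, let $v'$ be the reflection of $v_j$ at the point
of the unit sphere with normal $y-\sqrt{1-|y|^2}\,v_j/|v_j|$. Set
\begin{equation}\label{Defg}
g(t,y)=\phi\bigl(x_X(t)+((j+1)\tau-t)v',v'\bigr)
-\phi\bigl(x_X((j+1)\tau),v_j\bigr)\,,
\end{equation}
and $g=0$ for $|y|\ge1$. The function $g$ is continuous, and $|g|\le2$. The
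measure $\cos(v,\om)d\om$ in (\ref{Coll}) is the measure $dy$, so that Duhamel's
formula gives, for a.e. $X\in\cK$,
\begin{equation}\label{Duh}
\bigl|P_\tau\phi(x_X(j\tau),v_j)-\phi(x_X((j+1)\tau),v_j)-m_j(g)\bigr|
\le C\tau^2\,.
\end{equation}

Any reasonable force is a limit of pulsed fields. Let $F(t,x)$ be bounded,
continuous, and Lipschitz in $x$ uniformly in $t$. Taking integer parts
componentwise, set
\begin{equation}\label{Round}
F_j(x)=\tau\bigl\lfloor\tau^{-1}F(j\tau,\tau\lfloor x/\tau\rfloor)\bigr\rfloor
+\sqrt2\,\tau\,(1,0,\dots,0)\,.
\end{equation}
Condition (\ref{NC}) holds because $\sqrt2$ is irrational. If $F$ is a nonzero
constant, one may simply take $F_j=F$.

\begin{Lem}\label{LM-TR}
With this choice, $f^\tau(t)\to f(t)$ in $L^1$ as $\tau\to0$ for each $t$, where
$f$ is the solution of (\ref{Lor}) with initial data $f^{in}$.
\end{Lem}

\begin{proof}
The free orbits form an Euler scheme for the equation $\ddot x=F(t,x)$, and
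converge to its solutions locally uniformly. Both dynamics preserve the Lebesgue
measure, so the transport operators converge strongly in $L^1$. On bounded time
intervals the velocities remain bounded, and $n|v|\cC$ acts as a bounded operator
on $L^1$. The Duhamel series for $f^\tau$ is therefore uniformly dominated, and
converges term by term to that of $f$.
\end{proof}

\section{The convergence result}

\subsection{Main result}

\begin{Thm}\label{TH-MN}
Let $D\ge2$, let $\cP_\eps$ satisfy (\ref{Sep})-(\ref{Den}), and let $(F_j)$ be a
pulsed field of period $\tau$. For each compactly supported
$f^{in}\in L^\infty(\bR^{2D})$, each $t\in[0,t_*]$ and each
$\phi\in L^\infty(\bR^{2D})$,
\begin{equation}\label{Main}
\limsup_{\eps\to0}\Bigl|\iint\bigl(f_\eps(t)-f^\tau(t)\bigr)\phi\,dx\,dv\Bigr|
\le C\tau\,\|\phi\|_{L^\infty}\,.
\end{equation}
The constant $C$ is independent of $\tau$. It depends on the obstacles only
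through $c_0$, and on the pulses only through the upper bound $F_*$.
\end{Thm}

In other words, every weak-* limit point of $f_\eps(t)$ is within $C\tau$ of
$f^\tau(t)$ in $L^1$.

\begin{Cor}\label{CR-MN}
Let $\cP_\eps$ satisfy (\ref{Sep})-(\ref{Den}). Let $F$ be bounded, continuous
and uniformly Lipschitz in $x$, and let the pulses be given by (\ref{Round}).
There is a function $\tau(\eps)\to0$ such that, for pulses of period $\tau(\eps)$
and every compactly supported $f^{in}\in L^\infty$, the density $f_\eps$
converges in $L^\infty(\bR_+\times\bR^{2D})$ weak-* to the solution of the
Lorentz equation (\ref{Lor}) with initial data $f^{in}$.
\end{Cor}

Both evolutions are linear contractions in $L^1$. In proving the theorem, we may
therefore assume that $f^{in}$ is continuous and nonnegative. We may also extract
subsequences of $\eps$ freely.

\subsection{Obstacles seen from a free orbit}

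Let $\Xi^\eps=(\Xi^\eps_0,\dots,\Xi^\eps_{M-1})$, and give point measures the
vague topology. When $X$ is uniformly distributed in $\cK$, the pair
$(X,\Xi^\eps(X))$ is tight by (\ref{M1}). Along a subsequence, it converges in
law to a pair $(X,\Xi)$. We write $\bP_X$ and $\bE_X$ for the conditional law and
expectation given $X$, and keep the notation $N_j$.

By Lemma \ref{LM-MM}, the first moments are uniformly integrable and converge,
while Fatou's lemma applies to the second moments. Thus, for a.e. $X$ and all
bounded $w\ge0$ with compact support,
\begin{equation}\label{Var}
\bE_X\,\Xi_j(w)=m_j(w)\,,\qquad
\bE_X\bigl(\Xi_j(w)-m_j(w)\bigr)^2\le m_j(w^2)\,.
\end{equation}
In particular,
\begin{equation}\label{Two}
\bE_XN_j\le C\tau\,,\qquad
\bE_X\bigl(N_j\indc_{N_j\ge2}\bigr)\le\bE_X\bigl(N_j(N_j-1)\bigr)\le C\tau^2\,.
\end{equation}

For $\alpha,\beta\in\bR^D$, let $T_{\alpha,\beta}$ move the points of each $\Xi_j$
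according to
$$
(t,y)\mapsto\bigl(t,\,y+\pi_j(\alpha+t\beta)\bigr)\,.
$$
By (\ref{Aff}), replacing $X\in\cR$ with $X+r(\alpha,\beta)$ transforms
$\Xi^\eps(X)$ by $T_{\alpha,\beta}$, up to a displacement $o(1)$ of each point in
a bounded window. Points near the ends of the intervals $I_j$ are negligible by
(\ref{M1}). The same translation changes the law of $X$ by $o(1)$ in total
variation. Using a countable dense set of $(\alpha,\beta)$ and continuity, we
conclude that
\begin{equation}\label{Inv}
\hbox{for a.e. }X,\hbox{ the law }\bP_X\hbox{ is invariant under all the maps }
T_{\alpha,\beta}\,.
\end{equation}

Fix a regular $X$ satisfying (\ref{Var}) and (\ref{Inv}). For $e\in\bR^D$, let
$\cI(e)$ be the $\sigma$-algebra of events that are $\bP_X$-a.s. invariant under
the two-parameter group $\{T_{ae,be}:a,b\in\bR\}$. Since $\pi_lv_l=0$,
\begin{equation}\label{Meas}
\Xi_l\hbox{ is measurable with respect to }\cI(v_l)\,.
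\end{equation}
The next lemma is the form that molecular chaos takes here.

\begin{Lem}\label{LM-CH}
If none of the vectors $e_1,\dots,e_k$ is parallel to $v_j$, then
$$
\bE_X\bigl[\Xi_j(w)\,\big|\,\cI(e_1)\vee\dots\vee\cI(e_k)\bigr]=m_j(w)
$$
for all bounded $w$ with compact support.
\end{Lem}

By (\ref{Meas}) and the regularity of $X$, the conditioning may include all the
$\Xi_l$ with $l\ne j$. The proof is given in Section \ref{SS-CH}.

\subsection{Obstacles seen from a collision}

Let $t_1<t_2<\dots$ be the collision times before $M\tau$ of the particle
starting from $X$, and let $t_0=0$. Let $X_k\in\cK$ be the point whose free orbit
coincides with the path of the particle just after $t_k$, so that $X_0=X$.

If $t_k\in I_i$, the point $X_k$, the index $i$ and the $k$-th obstacle determine
the state of the particle just after $t_k$. Running the dynamics backward, they
determine $X$ and $k$. Moreover, $X\mapsto X_k$ locally preserves the Lebesgue
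measure. We refer to these two facts as the \emph{counting principle}.

Let $E_\eps$ be the set of points of $\cK$ whose free orbit is within $2r$ of
$\cP_\eps$ at one of the times $0,\tau,\dots,M\tau$. Its measure is $o(1)$. A free
orbit meets at most $N_i+2$ obstacles during $I_i$, and $N_i$ is bounded in
$L^2(\cK)$. By the counting principle, the initial data for which some $X_k$ lies
in $E_\eps$ have measure at most
$$
|E_\eps|+\sum_i\int_{E_\eps}(N_i+2)\,dX=o(1)\,.
$$
We discard them from now on. Outside $E_\eps$, the obstacles met during $I_i$
correspond exactly to the points of $\Xi_i^\eps$ with $|y|<1$. In particular, if
$t_k\in I_i$, the $k$-th obstacle gives such a point $(s_k,y_k)$ of
$\Xi^\eps_i(X_k)$.

Let $\nu^\eps_{i,k}$ be the image of the measure $f^{in}\indc_{t_k\in I_i}\,dX$
under the map $X\mapsto(X_k,s_k,\Xi^\eps(X_k))$, and let
$\nu^\eps_i=\sum_{k\ge1}\nu^\eps_{i,k}$. The counting principle gives
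\begin{equation}\label{Dom}
\nu_i^\eps\le C\mu_i^\eps\,,\quad\hbox{where}\quad
\mu_i^\eps(\Psi)=\int_\cK\sum_{(t,y)\in\Xi^\eps_i(X),\,|y|<1}
\Psi(X,t,\Xi^\eps(X))\,dX\,.
\end{equation}
Since $N_i$ is bounded in $L^2$, the measures $\mu_i^\eps$ converge weakly to
$$
\mu_i(\Psi)=\int_\cK\bE_X\sum_{(t,y)\in\Xi_i,\,|y|<1}\Psi(X,t,\Xi)\,dX\,.
$$
After a further extraction, $\nu_i^\eps$ converges weakly to a measure
$\nu_i\le C\mu_i$.

Write $T^s_\beta=T_{-s\beta,\beta}$. This map describes a small rotation of the
orbit about its position at time $s$.

\begin{Lem}\label{LM-PV}
For each $\xi\in\bR^D$, the measure $\nu_i$ is invariant under the map
$(X,t,\Xi)\mapsto(X,t,T^t_{\pi_i\xi}\Xi)$.
\end{Lem}

The proof is given in Section \ref{SS-PV}.

\subsection{Proof of Theorem \ref{TH-MN}}

We may assume that $f_\eps(j\tau)$ and $f_\eps(j\tau-0)$ converge weak-* to
functions $f^j$ and $f^j_-$. We claim that
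\begin{equation}\label{Step}
\|f^{j+1}_--P_\tau^*f^j\|_{L^1}\le C\tau^2\,,\qquad0\le j<M\,.
\end{equation}
Fix $j$ and $\phi\in C_c(\bR^{2D})$ with $|\phi|\le1$. With $g$ as in
(\ref{Defg}), define
$$
Z(X,\Xi)=\indc_{N_j=1}\,\Xi_j(g)-m_j(g)\,.
$$
This function is bounded, and $|Z|\le C(N_j+\tau)$.

\smallskip\noindent
{\it Step 1: reduction to an estimate on $Z$.}
Let $\hat X=X_k$, where $k$ is the number of collisions before time $j\tau$. The
map $X\mapsto\hat X$ is one-to-one and preserves the measure. By (\ref{M2}) and
the counting principle, the initial data for which $N_j(\hat X)\ge2$, or which
have two collisions during $I_j$, have measure at most $C\tau^2$. For the others,
the value of $\phi$ at the state of the particle at time $(j+1)\tau-0$ is
$$
\phi\bigl(x_{\hat X}((j+1)\tau),v_j\bigr)+\indc_{N_j=1}\,\Xi^\eps_j(g)+o(1)\,,
$$
all quantities being evaluated at $\hat X$. By (\ref{Duh}),
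\begin{equation}\label{Red}
\bigl|\la f^{j+1}_-,\phi\ra-\la f^j,P_\tau\phi\ra\bigr|
\le C\tau^2+\limsup_{\eps\to0}|R_\eps|\,,
\end{equation}
where $R_\eps=\int f^{in}(X)\,Z(\hat X,\Xi^\eps(\hat X))\,dX$.

\smallskip\noindent
{\it Step 2: decomposition according to the last collision.}
For $-1\le i<j$, let $h_i$ be the indicator of the event
$N_{i+1}=\dots=N_{j-1}=0$, with $h_{j-1}=1$. The particle has no collision before
$j\tau$ exactly when $h_{-1}(X)=1$. A collision at $t_k\in I_i$, with $i<j$, is
the last one before $j\tau$ exactly when $h_i(X_k)=1$ and the free orbit of $X_k$
meets no obstacle in the rest of $I_i$. The latter condition holds whenever
$N_i(X_k)=1$. Hence
$$
|R_\eps|\le\Bigl|\int f^{in}h_{-1}Z\,dX\Bigr|
+\sum_{0\le i<j}\Bigl(|\nu_i^\eps(h_iZ)|+\nu_i^\eps(\indc_{N_i\ge2}|Z|)\Bigr)+o(1)\,.
$$
Apart from the term $m_j(g)$, the integrands are continuous outside a set which
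is null for the limit law, and hence for $\mu_i$ and $\nu_i$. The term $m_j(g)$
is a bounded function of $X$ alone. It can be approximated by continuous
functions, because the $X$-marginal of $\mu_i^\eps$ has a density $N_i$ which is
bounded in $L^2$. We may therefore pass to the limit:
\begin{equation}\label{Three}
\begin{aligned}
\limsup_{\eps\to0}|R_\eps|\le{}&\int f^{in}\,\bigl|\bE_X(h_{-1}Z)\bigr|\,dX\\
&+\sum_{0\le i<j}\Bigl(|\nu_i(h_iZ)|+C\mu_i(\indc_{N_i\ge2}|Z|)\Bigr)\,.
\end{aligned}
\end{equation}

\smallskip\noindent
{\it Step 3: the three terms in (\ref{Three}).}
Let $Z'=\Xi_j(g)-m_j(g)$. By (\ref{Two}),
\begin{equation}\label{ZZ}
\bE_X|Z-Z'|\le C\tau^2\,.
\end{equation}
Lemma \ref{LM-CH} and (\ref{Meas}) give $\bE_X(h_{-1}Z')=0$. The first term in
(\ref{Three}) is thus at most $C\tau^2$. The same lemma gives
$\bE_X[N_j\,|\,\Xi_i]\le C\tau$, so that, by (\ref{Two}),
$$
\mu_i(\indc_{N_i\ge2}|Z|)\le
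C\int_\cK\bE_X\bigl(N_i\indc_{N_i\ge2}(N_j+\tau)\bigr)\,dX\le C\tau^3\,.
$$

It remains to bound $\nu_i(h_iZ)$. Fix $\xi\ne0$ and put $e=\pi_i\xi$, which is
nonzero for a.e. $X$. The vector $e$ is orthogonal to $v_i$ and $v_j$ is not, so
that $e$ is not parallel to $v_j$. For $S>0$, set
$$
H_S(X,t,\Xi)=\frac1S\int_0^S(h_iZ)(X,T^t_{se}\Xi)\,ds\,.
$$
By Lemma \ref{LM-PV}, $\nu_i(h_iZ)=\nu_i(H_S)$. Now $H_S$ depends on $\Xi$ only
through $\Xi_{i+1},\dots,\Xi_j$. Applying Lemma \ref{LM-CH} to $\Xi_i$, with the
vectors $v_{i+1},\dots,v_j$, we obtain
\begin{equation}\label{Palm}
|\nu_i(h_iZ)|\le C\mu_i(|H_S|)
=C\int_\cK\int_{|y|<1}\bE_X|H_S(X,t,\cdot)|\,m_i(dt,dy)\,dX\,.
\end{equation}

Fix $X$, and consider the spectral measure of $h_iZ$ for the unitary
representation $(a,b)\mapsto T_{ae,be}$ of $\bR^2$ in $L^2(\bP_X)$. As
$S\to\infty$, the average $H_S(X,t,\cdot)$ converges to the spectral projection
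of $h_iZ$ on the line orthogonal to $(-t,1)$. For different values of $t$, these
lines meet only at the origin. Hence, for all but countably many $t$,
$$
H_S(X,t,\cdot)\to\bE_X[h_iZ\,|\,\cI(e)]\quad\hbox{in }L^2(\bP_X)\,.
$$
(This is the argument of Pugh and Shub \cite{PuSh}.) Lemma \ref{LM-CH}, with the
vectors $e,v_{i+1},\dots,v_{j-1}$, gives $\bE_X[h_iZ'\,|\,\cI(e)]=0$. By
(\ref{ZZ}), the limit above has $L^1$ norm at most $C\tau^2$. Letting
$S\to\infty$ in (\ref{Palm}), we find that $|\nu_i(h_iZ)|\le C\tau^3$.

There are at most $C/\tau$ values of $i$. The right hand side of (\ref{Three}) is
therefore at most $C\tau^2$, and (\ref{Step}) follows from (\ref{Red}).

\smallskip\noindent
{\it Step 4: summation.}
We have $f^0=f^{in}$ and $f^j(x,v)=f^j_-(x,v-\tau F_j(x))$. The pulses are
isometries of $L^1$ and $P_\tau^*$ is a contraction. Comparing (\ref{Step}) with
(\ref{ftau}) gives
$$
\|f^j-f^\tau(j\tau)\|_{L^1}\le Cj\tau^2\le C\tau\,.
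$$
For $j\tau\le t<(j+1)\tau$, both $f_\eps(t)$ and $f^\tau(t)$ differ from the free
transport of their values at time $j\tau$ by at most $C\tau+o(1)$ in $L^1$. For
$f_\eps$, this follows from (\ref{M1}). This proves (\ref{Main}), subject to
Lemmas \ref{LM-CH} and \ref{LM-PV}.

\subsection{Proof of Lemma \ref{LM-CH}}\label{SS-CH}

We argue by induction on $k$. The case $k=0$ is (\ref{Var}). Let
$\cB=\cI(e_1)\vee\dots\vee\cI(e_{k-1})$, and assume that
$\bE_X[\Xi_j(w)\,|\,\cB]=m_j(w)$ for all $w$. The maps $T_{\alpha,\beta}$ commute,
so each of them maps $\cB$ onto itself.

Let $h$ be $\cI(e_k)$-measurable with $0\le h\le1$, and set
$$
\Theta(w)=\bE_X[h\,\Xi_j(w)\,|\,\cB]\,.
$$
By the induction hypothesis, $|\Theta(w)|\le m_j(|w|)$. The bilinear form
$\bE_X(\Theta(w)\Theta(w'))$ is thus bounded on $L^1(m_j)\times L^1(m_j)$, and has
a kernel $\kappa\in L^\infty(m_j\otimes m_j)$.

Put $\bar e=\pi_je_k$, which is nonzero by assumption. The map $T_{ae_k,be_k}$
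preserves $\bP_X$, $\cB$ and $h$. Therefore, for all $a,b\in\bR$,
$$
\kappa\bigl(t,y+(a+bt)\bar e;\,t',y'+(a+bt')\bar e\bigr)=\kappa(t,y;t',y')
\quad\hbox{a.e.}
$$
For a.e. $(t,t')$, this holds for all rational $a,b$, and then for all real $a,b$
by the continuity of translations in $L^1_{loc}$. When $t\ne t'$, the pair
$(a+bt,a+bt')$ ranges over the whole of $\bR^2$. The set $\{t=t'\}$ is null for
$m_j\otimes m_j$. Hence $\kappa$ is invariant under translations along $\bar e$ in
$y$ and in $y'$ \emph{separately}. Writing $w_s(t,y)=w(t,y+s\bar e)$ and expanding
the square, we deduce that
$$
\bE_X\bigl(\Theta(w)-\Theta(w_s)\bigr)^2=0\quad\hbox{for all }s\in\bR\,.
$$

Now let $w\ge0$ and $w^L=\frac1L\int_0^Lw_s\,ds$. Then $\Theta(w)=\Theta(w^L)$ and
$m_j(w^L)=m_j(w)$, while $m_j((w^L)^2)=O(1/L)$. By (\ref{Var}), $\Xi_j(w^L)$
converges to $m_j(w)$ in $L^2(\bP_X)$ as $L\to\infty$. Thus
$\Theta(w)=m_j(w)\,\bE_X[h\,|\,\cB]$. Equivalently,
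$$
\bE_X\bigl(h'h\,\Xi_j(w)\bigr)=m_j(w)\,\bE_X(h'h)
$$
for every bounded $\cB$-measurable $h'$. The products $h'h$ generate
$\cB\vee\cI(e_k)$, and this completes the induction.

\subsection{Proof of Lemma \ref{LM-PV}}\label{SS-PV}

In this proof, $\tau$ is fixed and $C_\eta$ may depend on $\tau$, $k$, $\eta$ and
the pulses.

\smallskip\noindent
{\it Step 1: reduction to a fixed number of collisions.}
Call a collision \emph{short} if the next one occurs within time $\eta$ and in
the same interval $I_l$. A flight between two obstacles is much longer than $r$.
So a short collision gives two points of $\Xi^\eps_l$ with $|y|,|y'|<1$ and
$|t-t'|\le2\eta$. By (\ref{M2}) and the counting principle, the integral over the
initial data of the number of short collisions is at most $C\eta$. A particle has
at most $M+M\tau/\eta$ other collisions. Hence the total mass of the
$\nu^\eps_{i,k}$ with $k>M+M\tau/\eta$ is at most $C\eta$. It is therefore enough
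to prove the asymptotic invariance of $\nu^\eps_{i,k}$ for each fixed $k$.

\smallskip\noindent
{\it Step 2: removal of degenerate paths.}
Let $\cR_\eta$ be compact sets increasing to $\cR$ as $\eta\downarrow0$. Let
$\cG_\eta$ be the set of $X$ in the support of $f^{in}$ such that $t_k\in I_i$ and
\begin{itemize}
\item[(a)] $X_0,\dots,X_k\in\cR_\eta$;
\item[(b)] the times $t_1,\dots,t_k$ are at distance at least $\eta$ from each
other and from $\tau\bZ$;
\item[(c)] up to time $t_k$, the particle enters the balls of radius $(1+\eta)r$
centered on $\cP_\eps$ only with normal velocity at least $2V\sqrt\eta$.
\end{itemize}
The initial data with $t_k\in I_i$ that lie outside $\cG_\eta$ have mass at most
$\delta(\eta)+o(1)$, where $\delta(\eta)\to0$ as $\eta\to0$. For (a), this follows
from (\ref{Dom}) and the $L^2$ bound on the $N_l$. For (b), it follows from Step
1 and (\ref{M1}). For (c), the measure of the paths crossing a piece of
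hypersurface in phase space before time $M\tau$ is at most $M\tau$ times the flux
through it. Here the flux is at most
$$
C\eps^{-D}r^{D-1}\int_{|v|\le V}\int_{|\om|=1}|v\cdot\om|\,
\indc_{|v\cdot\om|<2V\sqrt\eta}\,d\om\,dv\le C\eta\,.
$$

No pulse occurs inside one of the enlarged balls, since $X_l\notin E_\eps$. A line
entering such a ball as in (c) passes within $r\sqrt{1-\eta}$ of its center. So,
for $X\in\cG_\eta$, the first $k$ collisions are uniformly transversal, and the
flights leading to them stay at distance at least $\eta r$ from all other
obstacles.

\smallskip\noindent
{\it Step 3: perturbation of the initial velocity.}
Let $X\in\cG_\eta$ and $|\zeta|\le L$, and replace $X$ with
$X^\zeta=X+(0,r^{k+1}\zeta)$. We claim that, for small $\eps$, the first $k$
obstacles hit are unchanged, and that the free orbit of $X_l$ is displaced by
\begin{equation}\label{Disp}
r^{k+1-l}\bigl((t-t_l)\Lambda_l\zeta+o(1)\bigr)\,,\qquad0\le l\le k\,.
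\end{equation}
The error is uniform in $X$, $\zeta$ and $t\in[0,M\tau]$. The matrices $\Lambda_l$
depend on $X$, but not on $\zeta$.

For $l=0$, this is (\ref{Aff}) with $\Lambda_0=I$. Suppose that it holds for
$l-1$, and put $\lambda=r^{k+2-l}\le r^2$. The displacement is $o(r)$. By Step 2,
the next obstacle is the same, and it is hit in the same interval. Let $u$ and
$u'$ be the incoming and outgoing velocities, and $\om$ the normal, at the
unperturbed collision. At time $t_l$ the displacement is $\lambda(z+o(1))$, with
$z=(t_l-t_{l-1})\Lambda_{l-1}\zeta$, and $u$ has changed by $O(\lambda)$. The time
and the point of collision change by $O(\lambda)$. The normal changes by
$$
\frac\lambda r\,(z'+o(1))\,,\qquad z'=z-\frac{\om\cdot z}{\om\cdot u}\,u\,.
$$
Hence $u'=u-2(u\cdot\om)\om$ changes by $\frac\lambda r(A_lz+o(1))$, where
$$
A_lz=-2(u\cdot z')\om-2(u\cdot\om)z'\,.
$$
By (a) and (\ref{Aff}), this gives (\ref{Disp}) with
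$\Lambda_l=(t_l-t_{l-1})A_l\Lambda_{l-1}$.

The map $z\mapsto z'$ is the projection on $\om^\perp$ along $u$. The component of
$A_lz$ in $\om^\perp$ is $-2(u\cdot\om)z'$, and $A_lz\cdot u'=0$. So $A_l$ has
kernel $\bR u$ and range $u'^\perp$. By (a), the velocity $u$ is not orthogonal to
the outgoing velocity of the preceding collision, and therefore does not lie in
the range of $A_{l-1}$. By induction, $\Lambda=\Lambda_k$ maps $\bR^D$ onto
$v_i(X_k)^\perp$. By (a)-(c), both $\Lambda$ and a right inverse of $\Lambda$ have
norm at most $C_\eta$.

\smallskip\noindent
{\it Step 4: averaging.}
By (\ref{Disp}) with $l=k$, the perturbation changes $X_k$ and $s_k$ by $o(1)$. It
transforms $\Xi^\eps(X_k)$ by $T^{s_k}_{\Lambda\zeta}$, up to a displacement $o(1)$
of each point in a bounded window. The translate of $\cG_\eta$ by
$(0,r^{k+1}\zeta)$ lies in $\{t_k\in I_i\}$, and has the same mass as $\cG_\eta$ up
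to $o(1)$. It therefore carries all the mass of that set but $\delta(\eta)+o(1)$.

Let $\Psi(X,t,\Xi)$ be continuous for $X\in\cR$, with $|\Psi|\le1$. Changing
variables from $X$ to $X^\zeta$, and using the tightness given by (\ref{Dom}), we
obtain
$$
\Bigl|\nu^\eps_{i,k}(\Psi)-\int_{\cG_\eta}f^{in}\,
\Psi\bigl(X_k,s_k,T^{s_k}_{\Lambda\zeta}\,\Xi^\eps(X_k)\bigr)\,dX\Bigr|
\le\delta(\eta)+o(1)\,,
$$
uniformly for $|\zeta|\le L$. The same holds for the function
$\Psi'(X,t,\Xi)=\Psi(X,t,T^t_{\pi_i\xi}\Xi)$. By Step 3, $\pi_i\xi=\Lambda\zeta_0$
for some $\zeta_0=\zeta_0(X)$ with $|\zeta_0|\le C_\eta|\xi|$. Replacing $\Psi$
with $\Psi'$ in the integral thus amounts to replacing $\zeta$ with
$\zeta+\zeta_0$. Averaging over the ball $|\zeta|\le L$ gives
$$
\limsup_{\eps\to0}\bigl|\nu^\eps_{i,k}(\Psi)-\nu^\eps_{i,k}(\Psi')\bigr|
\le2\delta(\eta)+C_\eta|\xi|/L\,.
$$
Let $L\to\infty$, then $\eta\to0$, and sum over $k$ by means of Step 1. Since
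$\nu_i$ is carried by $\{X\in\cR\}$, we get $\nu_i(\Psi)=\nu_i(\Psi')$. This proves
Lemma \ref{LM-PV}, and with it Theorem \ref{TH-MN}.

\subsection{Proof of Corollary \ref{CR-MN}}

Let $\phi\in C_c(\bR_+\times\bR^{2D})$. By Theorem \ref{TH-MN}, Lemma \ref{LM-TR}
and Fatou's lemma,
$$
\lim_{\tau\to0}\ \limsup_{\eps\to0}\Bigl|\iiint(f_\eps-f)\phi\,dt\,dx\,dv\Bigr|=0\,.
$$
A diagonal argument gives a function $\tau(\eps)\to0$ that works for a countable
family of pairs $(f^{in},\phi)$. We choose this family dense in
$L^1\times L^1$. All the evolutions involved are contractions in both $L^1$ and
$L^\infty$, so the convergence extends to all $f^{in}$ and $\phi$.

\section{Final remarks}

Condition (\ref{NC}) cannot be dropped. If $F_j\equiv0$ and
$\cP_\eps=\eps\bZ^D$, the limit does not depend on $\tau$ and does not solve
(\ref{Lor}), by \cite{Go,MS1}. All the $v_j$ are then equal, and Lemma
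\ref{LM-CH} says nothing about the past of the particle. The limit $\Xi$ is in
that case a random lattice, which is also the source of Kallenberg's
counterexample \cite{Ka} to Davidson's conjecture on line processes.

On the other hand, the constant in (\ref{Main}) is uniform as the pulses become
weak. Taking $F_j\equiv E$ with $E\ne0$ small, we find that every limit point is
within $O(\tau)$ of the solution of the force-free Lorentz equation. For the
lattice and small $\tau$, the Boltzmann-Grad limit is thus discontinuous at $E=0$.

The pulses need not be instantaneous. Suppose that the force depends on $t$ only,
vanishes outside a fraction $\theta<\frac12$ of each period, is bounded by
$F_*/\theta$, and has impulses satisfying (\ref{NC}). By the flux estimate, the
particles that collide during a pulse have mass $O(\theta)$. At that cost, we may
remove the obstacles and the collision integral during the pulses, discarding the
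mass $o(1)$ that ends a pulse inside an obstacle. Identity (\ref{Aff}) remains
true. The proof then applies with $I_j$ replaced by the force-free part of the
period, and gives an error $O(\tau+\theta)$. Such a force can be smooth, periodic
in time, and as small as desired in any $C^k$ norm.

Two questions are left open. First, the proof gives no rate in $\eps$, so that
the function $\tau(\eps)$ in Corollary \ref{CR-MN} is not explicit and may tend to
$0$ very slowly. Second, the argument needs straight pieces of path, and does not
cover a constant force acting without interruption. For a lattice, that problem
concerns the integer points near a parabola. It is of the same nature as the
spacing problem for $\alpha n^2$ modulo $1$, on which see \cite{RSZ,LRT}.

\end{document}
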